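\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\renewcommand{\labelenumi}{\textup{\textbf{\arabic{enumi})}}}
\begin{document}
\title{Salem Numbers and Automorphisms of Projective K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all but finitely many Salem numbers of degree four, eight, or ten give entropies of automorphisms of projective K3 surfaces, and that almost all Salem numbers of each degree up to eighteen do so. In degree twenty, a simple necessary condition is almost always sufficient.
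\end{abstract}

\section{Overview}

This note concerns the positive entropies of automorphisms of complex K3 surfaces. Each such entropy is the logarithm of a Salem number \(\lambda\), whose degree is at most twenty when the surface is projective. (See \cite{mc1}, \S 3.) We call \(\lambda\) \emph{projectively realizable} if some automorphism of a projective K3 surface has entropy \(\log(\lambda)\). We write \(S(t)\) for the minimal polynomial of \(\lambda\), and \(s_+\) and \(s_-\) for the squarefree parts of \(|S(1)|\) and \(|S(-1)|\); thus \(|S(\pm1)|/s_\pm\) is a square.

Reschke \cite{re1} determined the entropies that occur on two-dimensional complex tori. In degree six, for example, his condition is \(s_+=s_-=1\). He also realized on K3 surfaces the Salem numbers of degree fourteen with \(S(1)S(-1)=-1\). Our first theorem shows that, in low degrees, projective K3 surfaces account for all but finitely many of the values that tori miss.

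\begin{theorem}\label{low}
Apart from finitely many exceptions, a Salem number \(\lambda\) is projectively realizable in each of the following cases:
\begin{enumerate}
\item \(\lambda\) has degree four, eight, or ten;
\item \(\lambda\) has degree six, and \(s_+\) and \(s_-\) are not both equal to one.
\end{enumerate}
\end{theorem}
(See \S 6.) Every Salem number of degree two is projectively realizable, by \cite{re1}, \cite{re2}, and the Kummer construction. Above degree four, earlier work on the projective problem treats individual numbers or allows powers. McMullen \cite{mc3} gave a method for testing a given \(\lambda\); by \cite{mc3} and \cite{bga}, the smallest Salem number of degree \(d\) is projectively realizable exactly when \(d\leq18\) and \(d\neq14,16\). Brandhorst \cite{bra} proved that every Salem number of degree at most twenty has a projectively realizable power.

More is known for non-projective K3 surfaces. They realize every Salem number of degree four, six, eight, twelve, fourteen, or sixteen (Bayer-Fluckiger \cite{bay}) and every one of degree twenty (Takada \cite{ta1}); degree twenty-two is settled in \cite{bt}. Some Salem numbers of degree eighteen occur on no K3 surface \cite{bay}. In degree ten, \cite{bay} and \cite{ta2} give criteria for non-projective realizability, but leave open whether the criteria can fail. Theorem \ref{low} fills this gap in the list of K3 entropies, up to a finite set.

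\begin{theorem}\label{all}
For all but finitely many Salem numbers \(\lambda\) whose degree is at most twenty and is not eighteen, some automorphism of a K3 surface has entropy \(\log(\lambda)\).
\end{theorem}
(See \S 6.) We also describe the projectively realizable numbers of every degree up to a subset of relative density zero.

\begin{theorem}\label{high}
Fix \(\epsilon>0\).
\begin{enumerate}
\item Let \(2\leq n\leq9\). All but finitely many Salem numbers of degree \(2n\) with \(\max(s_+,s_-)\geq\lambda^\epsilon\) are projectively realizable. Of the \(\gg Y^n\) Salem numbers \(\lambda\leq Y\) of degree \(2n\), all but \(O(Y^{n-1+\epsilon})\) are projectively realizable.
\item A projectively realizable Salem number of degree twenty satisfies (a) \(s_+=1\), (b) \(s_-=1\), or (c) \(s_+=s_-=2\). Conversely, all but finitely many Salem numbers of degree twenty that satisfy (a) or (b) and have \(\max(s_+,s_-)\geq\lambda^\epsilon\) are projectively realizable. Of the \(\gg Y^{19/2}\) Salem numbers \(\lambda\leq Y\) of degree twenty that satisfy (a), (b), or (c), all but \(O(Y^{9+\epsilon})\) are projectively realizable.
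\end{enumerate}
\end{theorem}
(See \S 5.) Conditions (a), (b), and (c) are the ones that Reschke found for tori in degree four. Their necessity is an instance of the square condition of Gross and McMullen \cite{gmc}; the converse is what is new.

The difficulty in the projective case is that a lattice isometry must preserve a chamber, and roots can prevent this \cite{mc3}. Brandhorst showed that they cannot do so on a hyperbolic lattice with characteristic polynomial \(S(t)\) whose determinant is more than four times the discriminant of \(S(t)\) \cite{bra}. That discriminant can have size \(\lambda^{2d-2}\). We instead average the number of obstructing roots over ideal classes, and then need only gain a small power of \(\lambda\). The argument uses the Brauer--Siegel theorem, and we do not determine the finite sets of exceptions. Nor do we decide whether every Salem number of degree ten occurs on a non-projective surface.

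\section{Realizing Entropies on a Projective K3 Surface}

For a nondegenerate quadratic space \((V,q)\) over \(\Q\), put \((x,y)=q(x+y)-q(x)-q(y)\); duals and determinants refer to this bilinear form. A subgroup is \emph{even} if \(q\) is integral on it, and a \emph{root} is a lattice vector with \(q=-1\). For an even lattice \(L\), the group \(A_L=L^\vee/L\) carries the form \(q \bmod \Z\), and the even overlattices of \(L\) correspond to the subgroups on which this form vanishes.

From now on, \(\lambda\) is a Salem number of degree \(d=2n\) with \(4\leq d\leq20\). Put \(\tau=\lambda+\lambda^{-1}\), \(K=\Q(\lambda)\), and \(k=\Q(\tau)\), and let \(x\mapsto\bar x\) be the conjugation of \(K/k\). The minimal polynomial \(R(t)\) of \(\tau\) has roots \(\tau_1=\tau>2\) and \(\tau_2,\ldots,\tau_n\in(-2,2)\), and \(|R(\pm2)|=|S(\pm1)|\). We write \(y_1,\ldots,y_n\) for the corresponding conjugates of \(y\in k\). Let \(\OO\) be the ring of integers of \(K\), let \(\fd\) and \(\fD\) be the differents of \(k/\Q\) and \(K/k\), and let \(D=\Nm\fd\) and \(\Delta=\Nm\fD\) be their absolute norms. The discriminant of \(K\) divides that of \(S(t)\), so \(D^2\Delta\ll\lambda^{38}\).

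Implied constants never depend on \(\lambda\). We write \(A\lesssim B\) if \(A\ll_\epsilon\lambda^\epsilon B\) for every \(\epsilon>0\). There are finitely many Salem numbers of bounded degree and size, so we may always assume that \(\lambda\) is large.

Let \(\alpha\in k\) satisfy \(\alpha_2,\ldots,\alpha_n<0\). As in \cite{gmc}, the form
\[q(x)=\Tr_{k/\Q}(\alpha x\bar x)\]
makes \(K\) into a quadratic space \(V_S\) of signature \((1,d-1)\), on which multiplication by \(\lambda\) is an isometry \(f\). We call \(x\in V_S\) \emph{short} if \(x\neq0\) and all conjugates of \(\alpha x\bar x\) lie in \([-1,1]\).

A \emph{model} for \(\lambda\) consists of an orthogonal sum
\[V=V_S\oplus V'\oplus V_T,\]
an extension of \(f\) to an isometry preserving each summand, and an \(f\)-stable even unimodular lattice \(\Lambda\subseteq V\) of signature \((3,19)\). We require that \(V'\) is negative definite (possibly zero) and that the minimal polynomial of \(f\) on \(V_T\) is an irreducible cyclotomic polynomial. Put \(N=\Lambda\cap(V_S\oplus V')\) and
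\[X(\Lambda)=\{x\in V_S : x+z\in\Lambda\text{ for some }z\in V'\text{ with }q(z)\geq-1\}.\]
Models lead to automorphisms through the Torelli theorem and the surjectivity of the period map, which we use in the following form.

\begin{theorem}[\cite{bhpv}, Chapter VIII; \cite{mc3}, \S 6]\label{torelli}
Let \(\Lambda\) be even unimodular of signature \((3,19)\), and let \(\omega\in\Lambda\otimes\C\) satisfy \((\omega,\omega)=0<(\omega,\bar\omega)\). Suppose that \(N=\Lambda\cap\omega^\perp\) contains a positive vector. Then any isometry of \(\Lambda\) that preserves \(\C\omega\), and preserves one of the chambers cut out by the roots of \(N\) in the positive cone of \(N\otimes\R\), is induced by an automorphism of a projective K3 surface.
\end{theorem}

The next statement adapts McMullen's analysis of obstructing roots. (See \cite{mc3}, \S 2; compare also the modification of cyclotomic factors in \cite{bay}.)

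\begin{proposition}\label{realize}
If \(\lambda\) has a model for which \(X(\Lambda)\) contains no short vector, then \(\lambda\) is projectively realizable.
\end{proposition}
\emph{Proof.} The space \(V_T\) has two positive directions, so \(f\) has an eigenvector \(\omega\in V_T\otimes\C\) with \((\omega,\omega)=0<(\omega,\bar\omega)\). A very general such \(\omega\) is orthogonal to no nonzero vector of \(V_T\). This is standard if \(f=\pm1\) on \(V_T\). Otherwise \(\omega\) ranges over an open subset of an eigenspace, and a rational vector orthogonal to one eigenspace is orthogonal to all of its Galois conjugates. Thus \(\Lambda\cap\omega^\perp=N\).

Let \(x+z\) be a root of \(N\) with \(x\neq0\), and put \(y=\alpha x\bar x\). Then \(y_1+\cdots+y_n+q(z)=-1\), and no term other than \(y_1\) can be positive. If \(y_1<0\), then \(x\) is a short vector in \(X(\Lambda)\). So \(y_1>0\). This says that the root has a positive projection to the plane \(\Pi\), of signature \((1,1)\), on which \(f\) has eigenvalues \(\lambda^{\pm1}\). Hence the root is orthogonal to no positive vector of \(\Pi\).

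Fix a component \(\Pi^+\) of the positive cone of \(\Pi\). The only walls that meet \(\Pi^+\) come from the finite set \(\Sigma\) of roots in \(\Lambda\cap V'\), and they contain \(\Pi^+\). The chambers whose closures contain \(\Pi^+\) are therefore permuted transitively by the Weyl group of \(\Sigma\), and they are also permuted by \(f\). So \(wf\) preserves a chamber for some \(w\) in this Weyl group. Since \(w\) is trivial on \(V_S\oplus V_T\), Theorem \ref{torelli} applies to \(wf\). The spectral radius of \(wf\) is \(\lambda\), so the entropy is \(\log(\lambda)\) by the Gromov--Yomdin theorem. \(\Box\)

\section{Constructing Lattice Isometries}

The material in this section consists of variants of the methods of Bayer-Fluckiger and Taelman \cite{bt}. We include proofs because we need lattices that contain a prescribed ideal.

The \emph{level} of a fractional \(\OO\)-ideal \(M\subseteq V_S\) is the fractional ideal \(\fa=\alpha\fd\Nm_{K/k}(M)\) of \(k\), and we put \(\nu(M)=\Nm\fa\). We have
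\[M^\vee=\fa^{-1}\fD^{-1}M,\]
and \(M\) is even if \(\fa\) is integral. The words split, inert, and ramified refer to finite primes in \(K/k\). Since \(\fD\) divides \(\lambda-\lambda^{-1}\), at each ramified prime of \(K\) we have \(\lambda\equiv\sigma\) for some sign \(\sigma=\pm1\). We say that the prime has \emph{type} \(\sigma\); ramified primes above \(2\) have both types.

Suppose that \(M\) has level one. Then \(|\det M|=\Delta\) and \(f^2=1\) on \(A_M\). For odd \(p\), the \(p\)-part of \(A_M\) is an orthogonal sum \(A_p^+\oplus A_p^-\), where \(A_p^\sigma\) is the sum of the residue fields of the ramified primes of type \(\sigma\) above \(p\). Moreover,
\begin{equation}\label{parity}
\dim_{\F_p}A_p^\sigma\equiv v_p(S(\sigma))\pmod 2.
\end{equation}
Indeed, the ideal \((\lambda-\sigma)\) has norm \(|S(\sigma)|\) and is stable under conjugation, so unramified primes contribute a square to its norm. At an odd ramified prime of type \(\sigma\), its valuation is that of the skew element \(\lambda-\lambda^{-1}\), which is odd. The same argument shows that \(s_+=s_-=1\) if \(K/k\) is unramified.

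\begin{proposition}\label{ideal}
Let \(\fa\) be a product of distinct inert primes, possibly empty.
\begin{enumerate}
\item If some prime \(\mathfrak r\) is ramified, then for a suitable \(\alpha\) there is an ideal of level \(\fa\). The class of \(\alpha\) modulo local norms can be prescribed at every ramified prime other than \(\mathfrak r\).
\item If \(K/k\) is unramified, then \(d\equiv2\pmod4\). If also \(d=10\) and \(\fa\) has an even number of prime factors, then for a suitable \(\alpha\) there is an ideal of level \(\fa\).
\end{enumerate}
\end{proposition}
\emph{Proof.} An ideal of level \(\fa\) exists exactly when \(\alpha\fd\fa^{-1}\) has even valuation at each inert prime. This condition and the sign conditions prescribe the class of \(\alpha\) modulo local norms at every nonsplit place other than the ramified primes. A family of local classes comes from \(k^\times\) exactly when the number of nontrivial classes is finite and even. (See \cite{ome}, 71:19.) This proves the first statement.

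In the unramified case, take \(\fa=1\) and leave the sign of \(\alpha_2\) free. We obtain an even unimodular lattice of signature \((1,d-1)\) or \((3,d-3)\), so \(d\equiv2\) or \(6\pmod8\), respectively. For \(d=10\), this forces \(\alpha_2<0\). We may then change the classes at any even number of inert primes. \(\Box\)

\begin{proposition}\label{contain}
Let \(f\) be an isometry of an even unimodular lattice \(\Lambda\), and let \(L\subseteq\Lambda\otimes\Q\) be a finitely generated \(f\)-stable even subgroup. Then \(L+(\Lambda\cap L^\vee)\) is an \(f\)-stable even unimodular lattice. The same holds over \(\Z_p\).
\end{proposition}
\emph{Proof.} The two summands are even and pair integrally, and the dual of their sum is \(L^\vee\cap(\Lambda+L)=L+(\Lambda\cap L^\vee)\). \(\Box\)

We normalize the spinor norm so that the reflection in \(v\) has spinor norm \(q(v)\). The spinor norm of an isometry of an even unimodular \(\Z_p\)-lattice has even valuation. (See \cite{ome}, 92:5 and 93:20.) In even dimension, an isometry \(f\) without the eigenvalue \(-1\) has spinor norm \(\det(1+f)\). (See \cite{zas}.)

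\begin{proposition}\label{extend}
Suppose that \(V\) contains an even unimodular lattice. Let \(f\) be an isometry of an even lattice \(L\) of full rank in \(V\), such that \(f-\sigma\) is nilpotent on \(A_L\) for some \(\sigma=\pm1\). If the spinor norm of \(f\) has even \(2\)-adic valuation, then \(L\) lies in an \(f\)-stable even unimodular lattice.
\end{proposition}
(Compare \cite{bt}, Theorem 8.1, and \cite{ta1}.)

\emph{Proof.} It suffices to work over \(\Z_p\) for each \(p\) dividing \(|A_L|\). Let \(L_1\supseteq L\) be maximal among \(f\)-stable lattices on which the bilinear form is integral, and put \(A=L_1^\vee/L_1\). The ideal \(\mathfrak m=(p,f-\sigma)\) is nilpotent on \(A\) and is stable under \(f\mapsto f^{-1}\). If \(\mathfrak mA\neq0\), then the bilinear form vanishes on the last nonzero \(\mathfrak m^jA\), contrary to maximality. So \(pA=0\) and \(f=\sigma\) on \(A\). It follows that \((a,a)\neq0\) for all nonzero \(a\in A\). For odd \(p\), Proposition \ref{contain} (for the identity map) now shows that \(L_1\) is unimodular.

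For \(p=2\), the map \(a\mapsto(a,a)\) embeds the group \(A\) in \(\frac12\Z/\Z\). Since \(|A|\) is a square, \(L_1\) is unimodular. Suppose that it is not even. Its even sublattice \(L_0\) contains \(L\) and has \(|A_{L_0}|=4\). So \(L_0\) has at most two even unimodular overlattices, and it has at least one by Proposition \ref{contain}. Let \(\rho\) be the reflection in a vector \(e\in L_1\) with \((e,e)\) odd. Both \(\rho\) and \(\rho f\) preserve \(L_0\) and have spinor norms of odd valuation, so both permute these overlattices without fixed points. Hence there are two, and \(f\) fixes each. \(\Box\)

\begin{proposition}\label{complete}
Let \(f\) be an isometry of an even lattice \(L\) of signature \((a,b')\), with \(f^2-1\) nilpotent on \(A_L\). Let \(b\geq b'+6\) satisfy \(b\equiv a\pmod8\). Then \(L\) embeds, perhaps not primitively, in an even unimodular lattice of signature \((a,b)\) to which \(f\) extends.
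\end{proposition}
\emph{Proof.} For odd \(p\), let \(B_p\) be the orthogonal summand of the \(p\)-part of \(A_L\) on which \(f+1\) is nilpotent. After enlarging \(L\) as in the previous proof, we may assume that \(B_p\) is an anisotropic \(\F_p\)-space on which \(f=-1\). Its dimension \(e_p\) is at most two.

Let \(\gamma\) be either \(-\prod p^{e_p}\) or \(-2\prod p^{e_p}\). For each odd \(p\), choose a diagonal ternary \(\Z_p\)-lattice of determinant \(\gamma\) whose discriminant form is the negative of \(B_p\). Ternary spaces over \(\Q_2\) of given determinant take both Hasse invariants. So some negative definite ternary space \(V_-\) of determinant \(\gamma\) contains an even lattice \(L_-\) with the chosen completions at odd primes. (See \cite{ome}, 72:1 and 81:14.) Extend \(f\) by \(-1\) on \(V_-\). This multiplies the spinor norm by \(2\gamma\), so one choice of \(\gamma\) makes its \(2\)-adic valuation even.

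Gluing \(L\) to \(L_-\) along the groups \(B_p\) gives an \(f\)-stable even lattice with \(f-1\) nilpotent on its discriminant group. By the Hasse--Minkowski theorem, its rational span embeds in that of an even unimodular lattice of signature \((a,b)\), since the codimension is at least three. Extend \(f\) by the identity on the complement, add any even lattice spanning the complement, and apply Proposition \ref{extend}. \(\Box\)

\section{Counting Short Vectors}

We now vary a model without changing its local structure. Averaging in order to avoid short vectors goes back to Minkowski, Hlawka, and Siegel, and the passage from short vectors to ideals is familiar from work on periodic torus orbits. (Compare \cite{elmv}.)

Let \(G\) be the group of finite id\`eles \(g\) of \(K\) with \(g\bar g=1\), and let \(U\subseteq G\) be the compact subgroup of those that are units everywhere. Each \(g\in G\) acts on the completions of \(V_S\) by isometries that commute with \(f\); let it act trivially on the orthogonal complement of \(V_S\). Then \(g\) carries a model \(\Lambda\) to a model \(g\Lambda\), and it carries an ideal \(M\) to an ideal \(gM\) of the same level. For a finite union \(X\) of cosets of an ideal, put \(gX=K\cap g\widehat X\), where \(\widehat X\) is the closure in the finite ad\`eles. The set \(X(\Lambda)\) is such a union, and \(X(g\Lambda)=gX(\Lambda)\).

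Choose \(g_1,\ldots,g_h\in G\) whose ideals represent the distinct ideal classes of the form \([\fB/\bar\fB]\). We claim that
\begin{equation}\label{class}
\sqrt{D\Delta}\lesssim h.
\end{equation}
Here \(h\) is the class number \(h_K\) divided by the number of classes fixed by conjugation. By Chevalley's formula, the latter number is at most \(2^jh_k\), where \(j\) counts the finite and infinite places that ramify in \(K/k\); note that \(2^j\lesssim1\). (See \cite{lan}, Chapter 13, \S 4.) The units of \(k\) together with \(\lambda\) generate a subgroup of finite index in \(\OO^\times\), so the regulators satisfy \(\mathrm{Reg}_K\ll\mathrm{Reg}_k\log(\lambda)\). Finally, the Brauer--Siegel theorem for fields of bounded degree \cite{brs} gives
\[h_K\mathrm{Reg}_K\gg_\epsilon(D^2\Delta)^{1/2-\epsilon}\quad\text{and}\quad h_k\mathrm{Reg}_k\ll_\epsilon D^{1/2+\epsilon}.\]
These estimates prove (\ref{class}).

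Choose \(g=g_iu\) at random, with \(i\) uniform and with \(u\in U\) independent of \(i\) and Haar distributed. For \(f\)-stable \(X\), let \(\E(X)\) be the expected number of \(f\)-orbits of short vectors in \(gX\). By Proposition \ref{realize}, \emph{\(\lambda\) is projectively realizable whenever it has a model with \(\E(X(\Lambda))<1\).} Put
\[\beta(\nu)=\max(\nu^{-1},\nu^{-1/n}).\]

\begin{proposition}\label{count}
Let \(M\) be a fractional ideal, and let \(X\) be an \(f\)-stable union of \(m\) cosets of \(M\).
\begin{enumerate}
\item If \(\nu(M)\geq\lambda^{-40}\), then \(\E(M)\lesssim\beta(\nu(M))\).
\item If \(M\) has level one and \(X\subseteq M^\vee\), then \(\E(X)\lesssim m\Delta^{-1/2}\).
\item If \(X\) lies in an ideal \(M'\supseteq M\), and \(X/M\) contains at most a fraction \(\theta\) of each \(U\)-orbit in \(M'/M\), then \(\E(X)\leq\theta\,\E(M')\).
\end{enumerate}
\end{proposition}
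\emph{Proof.} Let \(M\) have level \(\fa\), with norm \(\nu\geq\lambda^{-40}\). For \(x\in gM\), the number \(y=\alpha x\bar x\) lies in \(\fa\fd^{-1}\). We first count the possible values of \(y\).

The lattice \(\fa\fd^{-1}\subseteq\R^n\) has covolume \(\nu/\sqrt D\). Its dual is \(\fa^{-1}\), whose nonzero elements have absolute norm at least \(\nu^{-1}\) and hence have length \(\gg\nu^{-1/n}\). By transference, the successive minima \(\mu_1\leq\cdots\leq\mu_n\) of \(\fa\fd^{-1}\) are all \(\ll\nu^{1/n}\). If the cube \([-2,2]^n\) contains a nonzero lattice point, then also \(\mu_1\ll1\). By the usual bound in terms of successive minima and by Minkowski's second theorem, the number of nonzero lattice points in this cube is therefore
\begin{equation}\label{box}
\ll\prod_i\max(1,\mu_i^{-1})=\frac{\prod_i\max(1,\mu_i)}{\prod_i\mu_i}\ll\frac{\sqrt D}{\nu}\max(1,\nu^{(n-1)/n})=\sqrt D\,\beta(\nu).
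\end{equation}
(See \cite{bhw}, and \cite{cas}, Chapter VIII.)

Next fix \(y\neq0\) in the cube. We claim that there are \(\lesssim1\) pairs consisting of an index \(i\) and an \(f\)-orbit of vectors \(x\in g_iM\) with \(\alpha x\bar x=y\). The integral ideal \(x(g_iM)^{-1}\) has relative norm \(y\fd\fa^{-1}\), whose absolute norm is \(\ll D/\nu\ll\lambda^{60}\). By the divisor bound, there are \(\lesssim1\) such ideals. Each determines \(i\) through its class, and then determines \(x\) up to a unit of relative norm one. These units form a group \(\pm\lambda_0^\Z\), where \(\lambda_0>1\) has all of its other conjugates in the closed unit disk. As its degree is bounded, \(\lambda_0\) is bounded away from one. So \(\lambda^\Z\) has index \(\ll\log(\lambda)\) in this group, and the claim follows. Since \(g_iuM=g_iM\), we obtain \(\E(M)\lesssim\sqrt D\,\beta(\nu)/h\), and (\ref{class}) gives the first statement.

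If \(M\) has level one and \(x\in M^\vee\), then \(\alpha x\bar x\) modulo \(\fd^{-1}\) depends only on \(x\) modulo \(M\). So the values of \(\alpha x\bar x\) on all of the sets \(gX\) lie in \(m\) fixed cosets of \(\fd^{-1}\). By (\ref{box}), applied to differences, each coset has \(\ll\sqrt D\) points in \([-1,1]^n\). The claim above applies to \(M^\vee\), since \(\nu(M^\vee)=\Delta^{-1}\), and gives \(\E(X)\lesssim m\sqrt D/h\lesssim m\Delta^{-1/2}\).

For the third statement, fix \(i\) and \(x\in g_iM'\). Then \(x\in g_iuX\) exactly when the class of \(u^{-1}g_i^{-1}x\) lies in \(X/M\). This class is uniformly distributed over a \(U\)-orbit. \(\Box\)

\section{Degrees up to Twenty}

For \(\sigma=\pm1\), let \(\rho_\sigma\) be the product of the odd rational primes that lie below a ramified prime of type \(\sigma\). By (\ref{parity}), \(s_\sigma\) divides \(2\rho_\sigma\). Ramification at odd primes is tame, and the \(2\)-part of \(\Delta\) is bounded, so
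\begin{equation}\label{rho}
\Delta\ll(\rho_+\rho_-)^n.
\end{equation}

\begin{proposition}\label{ramified}
Fix \(\epsilon>0\). A sufficiently large \(\lambda\) is projectively realizable if one of the following holds for some \(\sigma\):
\begin{enumerate}
\item \(d\leq18\) and \(s_\sigma\geq\lambda^\epsilon\);
\item \(d=20\), \(s_\sigma\geq\lambda^\epsilon\), and \(s_{-\sigma}=1\);
\item \(d\leq16\) and \(\rho_\sigma\geq\lambda^\epsilon\).
\end{enumerate}
\end{proposition}
\emph{Proof.} Choose an odd prime \(p_0\) dividing \(s_\sigma\) in the first two cases, or dividing \(\rho_\sigma\) in the third. Let \(\mathfrak r\) be a ramified prime of type \(\sigma\) above \(p_0\). We take \(M\) of level one from Proposition \ref{ideal}, and specify the local classes of \(\alpha\) away from \(\mathfrak r\) as we go.

Suppose first that \(d\leq18\). Put \(V'=\Q e\), with \(q(e)=-s_{-\sigma}\) and \(f(e)=-\sigma e\). For odd \(p\), the sum of \(A_p^{-\sigma}\) and the \(p\)-part of \(A_{\Z e}\) has even dimension by (\ref{parity}). If the sum is nonzero, then there is a ramified prime of type \(-\sigma\) above \(p\). Changing the class of \(\alpha\) at that prime scales the form on its residue field by a nonsquare, and so multiplies the determinant over \(\F_p\) by a nonsquare. We can therefore make all of these sums hyperbolic. Then \(M\oplus\Z e\) has an \(f\)-stable even overlattice \(L_1\) with \(f-\sigma\) nilpotent on \(A_{L_1}\). The space \(V_S\oplus V'\) embeds in the rational span \(V\) of the K3 lattice, since the codimension is at least three.

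If \(d=20\), put \(V'=0\) and construct \(L_1\supseteq M\) in the same way. We arrange for \(V_S\) to embed in \(V\) over every \(\Q_p\), and hence over \(\Q\). If no ramified prime of type \(\sigma\) lies above \(p\), then \(L_1\otimes\Z_p\) is even unimodular, and it embeds because such lattices are classified by rank and determinant. If \(p\neq p_0\) and there is such a prime, then changing the class of \(\alpha\) at that prime changes the Hasse invariant of \(V_S\otimes\Q_p\) but not its determinant. (See \cite{bt}, \S 5.) So one of the two choices gives an embedding. At \(p_0\), the required binary complement has determinant of odd valuation by (\ref{parity}), and such binary spaces take both Hasse invariants.

In every case, let \(V_T\) be the orthogonal complement of \(V_S\oplus V'\), and put \(f=\sigma\) on \(V_T\). The spinor norm of \(\sigma f\) is \(S(-\sigma)q(e)\) for \(d\leq18\) and \(S(-\sigma)\) for \(d=20\). Both are squares up to sign, as is the spinor norm of \(-1\) on \(V\). Proposition \ref{extend} thus gives a model \(\Lambda\supseteq M\).

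Put \(N_S=\Lambda\cap V_S\). We claim that the model can be chosen so that
\begin{equation}\label{det}
|\det N|\gg\lambda^\epsilon\quad\text{and}\quad|\det N_S|\gg\lambda^\epsilon.
\end{equation}
In the first two cases, let \(p\) be an odd prime dividing \(s_\sigma\). The \(\Z_p[f]\)-modules \(N\otimes\Z_p\) and \(N_S\otimes\Z_p\) have the same component at the maximal ideal \((p,f-\sigma)\). This component is an orthogonal summand, and it contains the corresponding component of \(M\otimes\Z_p\) with finite index. Its determinant has odd valuation by (\ref{parity}), so \(p\) divides both determinants in (\ref{det}).

In the third case, choose \(w\in M^\vee\) whose class lies in \(\bigoplus_{p\mid\rho_\sigma}A_p^\sigma\) and which satisfies \(q(w)\notin\Z_p\) for all \(p\mid\rho_\sigma\). The space \(V_T\) is indefinite of dimension at least five, so it contains a vector \(v\) with \(q(v)=-q(w)\). The group \(M+\Z(w+v)\) is even and \(f\)-stable, and by Proposition \ref{contain} we may assume that \(\Lambda\) contains it. Then \(w\) lies in \(N^\vee\) and in \(N_S^\vee\), but not in \(N\otimes\Z_p\) for any \(p\mid\rho_\sigma\). This proves (\ref{det}).

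For \(d\leq18\), the projection of \(N\) to \(V'\) has a generator \(z_0\) with \(|(z_0,z_0)|=|\det N/\det N_S|\). So it contains \(\ll1+|\det N_S/\det N|^{1/2}\) vectors with \(q\geq-1\). Each of them contributes \([N_S:M]=(\Delta/|\det N_S|)^{1/2}\) cosets of \(M\) to \(X(\Lambda)\). For \(d=20\), only \(z=0\) contributes. Thus \(X(\Lambda)\subseteq M^\vee\) is a union of \(\ll\Delta^{1/2}\lambda^{-\epsilon/2}\) cosets of \(M\), and Proposition \ref{count} gives \(\E(X(\Lambda))\lesssim\lambda^{-\epsilon/2}\). \(\Box\)

\emph{Proof of Theorem \ref{high}.} The two assertions about all but finitely many Salem numbers follow from Proposition \ref{ramified}.

Suppose that \(\lambda\) has degree twenty and is projectively realizable. The automorphism has finite order on the transcendental lattice, which must therefore have rank two. So its characteristic polynomial on second cohomology is \(S(t)(t^2-ct+1)\), with \(c\in\{0,\pm1,\pm2\}\). By the facts about spinor norms in \S 3, \(|S(\sigma)|(2-\sigma c)\) is a square for both signs \(\sigma\). This gives (a) for \(c\in\{1,-2\}\), (b) for \(c\in\{-1,2\}\), and (c) for \(c=0\).

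It remains to count. If \(\lambda\leq Y\), then \(R(t)\) is determined by \(R(2)\), \(R(-2)\), and \(n-2\) of its coefficients, all of which are \(O(Y)\). There are \(O(Y^{(1+\epsilon)/2})\) integers of size \(O(Y)\) with squarefree part below \(Y^\epsilon\). So \(O(Y^{n-1+\epsilon})\) Salem numbers \(\lambda\leq Y\) have \(\max(s_+,s_-)<\lambda^\epsilon\).

For the lower bounds, fix a monic polynomial \(Q(t)\) of degree \(n-1\) with simple roots in \((-2,2)\), and a small constant \(\gamma>0\). Consider the monic integer polynomials \(R(t)\) of degree \(n\) whose other coefficients are within \(\gamma Y\) of those of \(t^n-\frac12YQ(t)\). For large \(Y\), each has \(n-1\) roots in \((-2,2)\) and one in \((2,Y)\). There are \(\gg Y^n\) of them, and varying the constant term shows that \(-R(2)\) is a square for \(\gg Y^{n-1/2}\) of them. By Kronecker's theorem, each reducible one has a factor from a fixed finite list, so only \(O(Y^{n-1})\) are reducible. \(\Box\)

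\section{Degrees up to Ten}

Put \(\delta=10^{-4}\) and \(\eta=100\delta\). By (\ref{rho}) and Proposition \ref{ramified}, in proving Theorem \ref{low} we may assume that \(\Delta\leq\lambda^\delta\). By \S 3, in the cases covered by that theorem, \(K/k\) is ramified unless \(d=10\). So we assume throughout this section that
\[4\leq d\leq10,\qquad\Delta\leq\lambda^\delta,\qquad\text{and }K/k\text{ is ramified or }d=10.\]
We will gain a power of \(\lambda\) from one of the five integers \(R(c)\) with \(c\in\{0,\pm1,\pm2\}\). Let \(\zeta_c\) be a root of \(t^2-ct+1\), and let \(\Phi_c(t)\) be its minimal polynomial. Our first construction is an equivariant version of Kneser's neighbor method.

\begin{proposition}\label{neighbor}
Let \(\fB\subseteq\OO\) be an ideal dividing \(\Phi_c(\lambda)\), with \(\Nm\fB\geq\lambda^\eta\). A sufficiently large \(\lambda\) is projectively realizable in each of the following cases:
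\begin{enumerate}
\item \(\Nm_{K/k}(\fB)\) divides \(\tau-c\);
\item \(|c|\leq1\) and \(\fB=\fc\OO\), where \(\fc\) is squarefree and is the full part of the ideal \((\tau-c)\) of \(k\) above some set of primes \(p\geq5\) with \(p^2\mid R(c)\).
\end{enumerate}
\end{proposition}
\emph{Proof.} By Propositions \ref{ideal} and \ref{complete}, there is an ideal \(M\) of level one inside an \(f\)-stable even unimodular lattice \(\Lambda_0\) of signature \((1,17)\). Put \(J=\lambda^{6\delta}\). Since \(\nu(j^{-1}\bar\fB M^\vee)=j^{-2n}\Delta^{-1}\Nm\fB\geq\lambda^{39\delta}\) for \(1\leq j\leq J\), Proposition \ref{count} gives
\[\E(M^\vee)\lesssim\lambda^\delta\quad\text{and}\quad\sum_{j\leq J}\E(j^{-1}\bar\fB M^\vee)\lesssim\lambda^{6\delta-39\delta/5}.\]
After replacing \((\Lambda_0,M)\) by a suitable \((g\Lambda_0,gM)\), we may thus assume that \(M^\vee\) has at most \(\lambda^{2\delta}\) orbits of short vectors, and that no short vector lies in \(j^{-1}\bar\fB M^\vee\) with \(j\leq J\). The dual of \(\fB^{-1}M\) is \(\bar\fB M^\vee\). So for each short \(x\in M^\vee\), the character \(w\mapsto(x,w)\bmod\Z\) of \(\fB^{-1}M/M\) has order greater than \(J\).

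Let \(\mathcal W\) be the set of classes in \(\fB^{-1}M/M\) whose representatives \(w\) satisfy
\begin{equation}\label{moment}
\Tr_{k/\Q}\big(u(\tau)(\tau-c)\alpha w\bar w\big)\in\Z\quad\text{for all }u(t)\in\Z[t].
\end{equation}
We claim that a character of order \(j\) vanishes on a fraction \(\ll j^{-1/2}\) of \(\mathcal W\). In the first case, \((\tau-c)\alpha w\bar w\in\fd^{-1}\) for every \(w\in\fB^{-1}M\), so \(\mathcal W\) is the whole group and the fraction is \(1/j\).

In the second case, \((\tau-c)^2\alpha w\bar w\in\fd^{-1}\), so \(\mathcal W\) is the zero set of the form \(\Tr_{k/\Q}((\tau-c)\alpha w\bar w)\bmod\Z\). The primes dividing \(\fc\) divide \(\tau-c\) exactly once, and they are unramified because \(c\not\equiv\pm2\pmod p\). So each nonzero \(p\)-part of this form is a nondegenerate quadratic space over \(\F_p\), of dimension \(2r=2v_p(R(c))\geq4\). Such a form has at least \(\frac12p^{2r-1}\) zeros. It does not vanish identically on a hyperplane, so it has at most \(2p^{2r-2}\) zeros there. The fraction is thus at most \(\prod_{p\mid j}(4/p)\), which is \(\ll j^{-1/2}\) because \(j\) is squarefree.

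Choose one representative \(x\) of each orbit of short vectors in \(M^\vee\). Since \(\lambda^{2\delta}J^{-1/2}=\lambda^{-\delta}\), some \(w\in\fB^{-1}M\) satisfies (\ref{moment}) and has \((x,w)\notin\Z\) for all of these representatives.

Let \(f\) act on \(E=\Z^2\) as the scalar \(\zeta_c\) if \(|c|=2\), and as the companion matrix of \(\Phi_c(t)\) otherwise. Let \(e\) be the first basis vector. The lattice \(H=E\oplus\mathrm{Hom}(E,\Z)\), with \(q(a,\phi)=\phi(a)\), is even unimodular of signature \((2,2)\), and \(f\) acts on it isometrically with minimal polynomial \(\Phi_c(t)\). Take an integer \(m>0\) with \(mw\in M\), and choose \(v=(e/m,\phi)\in H\otimes\Q\) with \(q(v)=-q(w)\). Then \(q(w+v)=0\). If \(C_j\) is the integer polynomial with \(C_j(t+t^{-1})=t^j+t^{-j}\), then
\[(w+v,f^j(w+v))=\Tr_{k/\Q}\big((C_j(\tau)-C_j(c))\alpha w\bar w\big),\]
which is an integer by (\ref{moment}). So \(L=\Z[f](w+v)\) is even. By Proposition \ref{contain},
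\[\Lambda=L+\big((\Lambda_0\oplus H)\cap L^\vee\big)\]
is a model, with \(V_T=H\otimes\Q\) and \(V_S\oplus V'=\Lambda_0\otimes\Q\).

Write a vector of \(N\) as \(u(f)(w+v)+\xi\), with \(u(t)\in\Z[t]\) and \(\xi\in\Lambda_0\oplus H\). Its component in \(V_T\) vanishes, so \(u(f)v\in H\). This forces \(u(t)\) into the ideal \((m,\Phi_c(t))\), whence \(u(f)w\in M\). Thus \(N\subseteq\Lambda_0\), and \(X(\Lambda)\subseteq M^\vee\). Also, \(X(\Lambda)\) is \(f\)-stable and pairs integrally with \(w\). By the choice of \(w\), it contains no short vector, and Proposition \ref{realize} applies. \(\Box\)

Inert primes that divide \(R(c)\) only once call for a second construction, which is McMullen's method of twisting and gluing. (See \cite{mc2}.) Let \(M\) have integral level, and let \(\fp\) be an inert prime of norm \(\ell\) that divides the level exactly once and satisfies \(\lambda^2\not\equiv1\pmod\fp\). Suppose that \(\zeta\mapsto\lambda\) defines a ring homomorphism
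\[\Z[\zeta]\rightarrow\OO/\fp\OO=\F_{\ell^2},\]
where \(\zeta\) is a root of unity of order \(3\), \(4\), \(5\), \(6\), or \(10\). The homomorphism commutes with conjugation, which is nontrivial on the image. So the kernel is generated by a prime \(\pi\) of \(k'=\Q(\zeta+\zeta^{-1})\) that remains prime in \(\Q(\zeta)\). As \(k'\) is \(\Q\) or \(\Q(\sqrt5)\), we may take \(\pi\) totally positive. The image is \(\F_{\ell_0^2}\), where \(\ell=\ell_0^r\) with \(r\leq5\); and \(r\) is odd because the image is not contained in \(\F_\ell\).

Give \(C=\Z[\zeta]\) the form \(\Tr_{k'/\Q}(\gamma z\bar z)\), where \(\gamma\) is an integer of \(k'\) divisible exactly once by \(\pi\), and let \(f\) act by \(\zeta\). The different of \(\Q(\zeta)\) divides a power of \(\zeta^2-1\). So it is prime to \(\pi\), and \(f^2-1\) is nilpotent on the part of \(A_C\) prime to \(\gamma\). The groups \(\fp^{-1}M/M\cong\F_{\ell^2}\) and \(\pi^{-1}C/C\cong\F_{\ell_0^2}\) are orthogonal summands of \(A_M\) and \(A_C\). Their forms are \(\chi(x\bar x)\) and \(\chi_0(a\bar a)\), where \(a=\pi z\) and where \(\chi\) and \(\chi_0\) are nonzero homomorphisms from \(\F_\ell\) and \(\F_{\ell_0}\) to \(\Q/\Z\). The form on their sum is therefore obtained by applying \(\chi_0\) to
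\begin{equation}\label{herm}
\Tr_{\F_\ell/\F_{\ell_0}}(\kappa x\bar x)+a\bar a,
\end{equation}
for some \(\kappa\in\F_\ell^\times\). This is a nondegenerate Hermitian form over \(\F_{\ell_0^2}\) of even dimension \(r+1\), so it vanishes on a subspace \(\Gamma\) of half that dimension. Since \(f\) acts as a scalar, \(\Gamma\) is \(f\)-stable. By \emph{gluing at \(\fp\)} we mean passing to the even overlattice defined by \(\Gamma\); this removes both summands from the discriminant group. If \(r=1\), then \(\Gamma\) is the graph of an isomorphism between the summands.

\emph{Proof of Theorem \ref{low}.} We may assume that Proposition \ref{neighbor} does not apply for any \(c\). Taking \(\fB=(\lambda\mp1)\) shows that \(|R(\pm2)|<\lambda^\eta\).

For \(|c|\leq1\), write \((\tau-c)\) as \(\fb^2\) times a squarefree ideal of \(k\), and put \(b=\Nm\fb\). Taking \(\fB=\fb\OO\) shows that \(b^2<\lambda^\eta\). The primes dividing \(6b\) contribute at most \(b^2(6b)^5\) to \(|R(c)|\). Among the other primes, those with \(p^2\mid R(c)\) contribute less than \(\lambda^{\eta/2}\), by the second case of Proposition \ref{neighbor}. Each remaining prime factor \(p\) of \(R(c)\) lies below a unique prime of \(k\) dividing \(\tau-c\), and that prime is unramified and has norm \(p\). The split ones contribute less than \(\lambda^\eta\), as we see by taking for \(\fB\) the product of one prime of \(K\) above each. Let \(P_c\) be the product of the primes \(p\) that correspond to inert ones. We have shown that
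\begin{equation}\label{inert}
P_c\gg\lambda^{-5\eta}|R(c)|=\lambda^{-1/20}|R(c)|.
\end{equation}
Call \(c\in\{0,\pm1,\pm2\}\) \emph{free} if none of \(\tau_2,\ldots,\tau_n\) is within \(\frac1{10}\) of \(c\). A free \(c\) has \(|R(c)|\gg\lambda\); so \(|c|\leq1\), and \(P_c\geq\lambda^{9/10}\) by (\ref{inert}). Since \(n-1\leq4\), there is a free \(c\), which we fix.

\emph{Case 1: \(K/k\) is ramified, or \(P_c\) is not prime.} Put \(P=P_c\), except that we omit the smallest prime factor if \(K/k\) is unramified and the number of prime factors is odd. Then \(P\geq P_c^{1/2}\). Let \(\fa\) be the product of the corresponding inert primes. Proposition \ref{ideal} gives an ideal \(M\) of level \(\fa\). Let \(T=\Z[\zeta_c]\), with the positive definite form \(Pz\bar z\), and glue \(M\) to \(T\) at every prime dividing \(\fa\); here \(r=1\). The resulting lattice has signature \((3,d-1)\), and \(f^2-1\) is nilpotent on its discriminant group. Proposition \ref{complete} embeds it in a model \(\Lambda\) with \(V_T=T\otimes\Q\). The projection of \(\Lambda\) to \(V_S\) contains \(\fa^{-1}M\), and these projections come from vectors in \(V_S\oplus V_T\). Hence \(X(\Lambda)\subseteq(\fa^{-1}M)^\vee=\fD^{-1}M\), and
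\[\E(X(\Lambda))\lesssim\beta(P/\Delta)\leq\lambda^{-2/25}.\]

\emph{Case 2: \(K/k\) is unramified, and \(P_c=p\) is prime.} Now \(d=10\) and \(\Delta=1\). Let \(\fp\) be the inert prime that corresponds to \(p\). To use Proposition \ref{ideal}, we need a second inert prime \(\fp'\).

If some \(c'\neq c\) is free, let \(\fp'\) correspond to a prime factor of \(P_{c'}\), and put \(\zeta=\zeta_{c'}\). Then \(\fp'\neq\fp\), because \(p\nmid c-c'\). Otherwise, each of the four values \(c'\neq c\) is within \(\frac1{10}\) of exactly one of \(\tau_2,\ldots,\tau_5\). Put \(\Psi(t)=t^2-t-1\) if \(c=1\), and \(\Psi(t)=t^2+t-1\) if \(c\in\{0,-1\}\). The values of \(\Psi\) at the four points \(c'\) are \(5,1,-1,1\) or \(1,-1,1,5\), respectively, and the roots of \(\Psi\) are more than \(\frac13\) from every integer. So exactly one of \(\Psi(\tau_2),\ldots,\Psi(\tau_5)\) is negative. By Hilbert reciprocity, \(\Psi(\tau)\) fails to be a local norm from \(K\) at some finite prime \(\fp'\). This prime is inert and divides \(\Psi(\tau)\), and it differs from \(\fp\) because \(\Psi(c)=-1\). Let \(\zeta\) be a root of unity of order \(5\) or \(10\) with \(\Psi(\zeta+\zeta^{-1})=0\).

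Either way, \(\ell=\Nm\fp'\ll\lambda^2\), and \(\zeta\mapsto\lambda\) defines a homomorphism to \(\OO/\fp'\OO\). Take \(M\) of level \(\fp\fp'\). If \(\lambda^2\not\equiv1\pmod{\fp'}\), let \(C=\Z[\zeta]\) with \(\gamma=-\pi\), and let \(L_1\) be the result of gluing \(M\) to the negative definite lattice \(C\) at \(\fp'\). If \(\lambda^2\equiv1\pmod{\fp'}\), then \(\fp'\) arose from \(\Psi\) and divides \(\Psi(2)\Psi(-2)=5\), so \(\ell\) is bounded; in this event put \(C=0\) and \(L_1=M\).

Now glue \(L_1\) at \(\fp\) to \(T=\Z[\zeta_c]\), with the form \(pz\bar z\). The resulting lattice \(L\) has signature \((3,b')\) with \(b'\leq13\). The order \(B=|A_L|\) is bounded, and \(f^2-1\) is nilpotent on \(A_L\). Proposition \ref{complete} embeds \(L\) in a model \(\Lambda\) with \(V_T=T\otimes\Q\) and \(C\subseteq V'\).

The projection of a vector of \(N\) to \(L\otimes\Q\) lies in \(L^\vee\) and is orthogonal to \(T\). Its multiple by \(B\) thus lies in \(L\cap T^\perp=L_1\). It follows that \(X(\Lambda)\subseteq B^{-1}M\cup B^{-1}X_1\), where
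\[X_1=\{x\in\fp'^{-1}M\setminus M : x+z\in L_1\text{ for some }z\in C\otimes\Q\text{ with }q(z)\geq-B^2\}.\]
Proposition \ref{count} gives \(\E(B^{-1}M)\lesssim p^{-1/5}\). The set \(X_1\) is empty if \(C=0\), so suppose that \(C\neq0\).

By Hilbert's Theorem 90, \(U\) acts on \(\fp'^{-1}M/M\cong\F_{\ell^2}\) through the full group of elements of norm one. So each nonzero orbit \(\Omega\) is a level set of \(x\bar x\) and has \(\ell+1\) points. Suppose that \(z=a/\pi\) accompanies a point of \(\Omega\) in the definition of \(X_1\). The vanishing of (\ref{herm}) determines \(a\bar a\) modulo \(\pi\), and so determines \(\pi z\bar z\) modulo the integers of \(k'\). As \(\pi z\bar z\) is totally nonnegative with trace at most \(B^2\), it takes \(O(1)\) values. By the divisor bound in \(\Z[\zeta]\), whose units of relative norm one are roots of unity, there are \(\lesssim1\) choices for \(z\).

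Each \(z\) confines \(x\) to one coset of \(I=\Gamma\cap\F_{\ell^2}\). This subspace is totally isotropic in a Hermitian space of odd dimension \(r\leq5\), so \(|I|\leq\ell_0^{r-1}\leq\ell^{4/5}\). For \(\xi\neq0\), the points \(x\) with \(x,x+\xi\in\Omega\) lie on the affine \(\F_\ell\)-line \(x\bar\xi+\bar x\xi=-\xi\bar\xi\), which meets \(\Omega\) at most twice. If a coset of \(I\) contains \(m\) points of \(\Omega\), we therefore have \(m(m-1)\leq2|I|\), and so \(m\ll\ell^{2/5}\). Thus \(X_1/M\) contains a fraction \(\lesssim\ell^{-3/5}\) of each orbit. Since \(\nu(\fp'^{-1}M)=p/\ell\), Proposition \ref{count} gives
\[\E(B^{-1}X_1)\lesssim\ell^{-3/5}\beta(p/\ell)=\max\big(\ell^{2/5}p^{-1},\ \ell^{-2/5}p^{-1/5}\big)\ll\lambda^{-1/10},\]
where we have used \(\ell\ll\lambda^2\) and \(p\geq\lambda^{9/10}\).

In both cases, \(\E(X(\Lambda))<1\) when \(\lambda\) is large. \(\Box\)

\emph{Proof of Theorem \ref{all}.} Theorem \ref{low} covers degree ten. Every Salem number of degree two gives the entropy of a torus automorphism \cite{re1}, and hence of a Kummer surface automorphism. Every Salem number of degree four, six, eight, twelve, fourteen, sixteen, or twenty gives the entropy of a K3 surface automorphism, by \cite{bay} and \cite{ta1}. \(\Box\)

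\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{bhpv} W. Barth, K. Hulek, C. Peters, and A. Van de Ven. \emph{Compact Complex Surfaces}. Second edition, Springer, 2004.

\bibitem{bay} E. Bayer-Fluckiger. Automorphisms of K3 surfaces, signatures, and isometries of lattices. arXiv:2209.06698.

\bibitem{bt} E. Bayer-Fluckiger and L. Taelman. Automorphisms of even unimodular lattices and equivariant Witt groups. \emph{J. Eur. Math. Soc.}, 22, 2020. arXiv:1708.05540.

\bibitem{bhw} U. Betke, M. Henk, and J. M. Wills. Successive-minima-type inequalities. \emph{Discrete Comput. Geom.}, 9, 1993.

\bibitem{bra} S. Brandhorst. On the stable dynamical spectrum of complex surfaces. \emph{Math. Ann.}, 377, 2020. arXiv:1708.06169.

\bibitem{bga} S. Brandhorst and V. Gonz\'alez-Alonso. Automorphisms of minimal entropy on supersingular K3 surfaces. \emph{J. London Math. Soc.}, 97, 2018.

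\bibitem{brs} R. Brauer. On the zeta-functions of algebraic number fields. \emph{Amer. J. Math.}, 69, 1947.

\bibitem{cas} J. W. S. Cassels. \emph{An Introduction to the Geometry of Numbers}. Springer, 1959.

\bibitem{elmv} M. Einsiedler, E. Lindenstrauss, P. Michel, and A. Venkatesh. Distribution of periodic torus orbits and Duke's theorem for cubic fields. \emph{Ann. of Math.}, 173, 2011.

\bibitem{gmc} B. H. Gross and C. T. McMullen. Automorphisms of even unimodular lattices and unramified Salem numbers. \emph{J. Algebra}, 257, 2002.

\bibitem{lan} S. Lang. \emph{Cyclotomic Fields I and II}. Springer, 1990.

\bibitem{mc1} C. T. McMullen. Dynamics on K3 surfaces: Salem numbers and Siegel disks. \emph{J. Reine Angew. Math.}, 545, 2002.

\bibitem{mc2} C. T. McMullen. K3 surfaces, entropy and glue. \emph{J. Reine Angew. Math.}, 658, 2011.

\bibitem{mc3} C. T. McMullen. Automorphisms of projective K3 surfaces with minimum entropy. \emph{Invent. Math.}, 203, 2016.

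\bibitem{ome} O. T. O'Meara. \emph{Introduction to Quadratic Forms}. Springer, 1963.

\bibitem{re1} P. Reschke. Salem numbers and automorphisms of complex surfaces. \emph{Math. Res. Lett.}, 19, 2012. arXiv:1202.5245.

\bibitem{re2} P. Reschke. Salem numbers and automorphisms of abelian surfaces. \emph{Osaka J. Math.}, 54, 2017.

\bibitem{ta1} Y. Takada. Lattice isometries and K3 surface automorphisms: Salem numbers of degree 20. arXiv:2210.12946.

\bibitem{ta2} Y. Takada. Characteristic polynomials of isometries of even unimodular lattices. arXiv:2401.12620.

\bibitem{zas} H. Zassenhaus. On the spinor norm. \emph{Arch. Math.}, 13, 1962.

\end{thebibliography}

\end{document}
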